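\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\DML}{{\sc Directed Max-Leaf}}
\newcommand{\avg}{\mathop{\rm avg}}
\newcommand{\bias}{{\rm bias}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\title{An Inapproximability Bound of $(1+\sqrt2)/2$\\ for Directed Max-Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree of a digraph whose arcs all point away from a root is called an out-branching. We study how well the maximum number of leaves of an out-branching can be approximated (\DML). We prove that it is $NP$-hard to distinguish $n$-vertex digraphs in which this number is at least $(\frac12-\varepsilon)n$ from those in which it is at most $(\sqrt2-1+\varepsilon)n$. Hence no ratio below $(1+\sqrt2)/2>1.207$ is possible unless $P=NP$. The largest explicit bound known to us before was $245/244$. The result holds for strongly connected oriented graphs with in- and out-degrees at most $3$. Acyclic digraphs with these degrees admit ratio $6/5$, so here directed cycles make the problem strictly harder to approximate.

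The proof uses backward arcs to keep arbitrarily many occurrences of a Boolean variable consistent, at a negligible cost in leaves.
\end{abstract}

\section{Introduction}

Many optimization problems appear to become harder when directed cycles are allowed. Usually the only evidence is that the known algorithms are weaker. To prove such a difference in approximability, one needs a lower bound for general digraphs that exceeds an upper bound for acyclic ones. For problems with constant ratios this is rarely available, since the explicit lower bounds tend to be very close to $1$.

We give such a bound for spanning trees with many leaves. An {\em out-branching} of a digraph is a spanning tree in which one vertex, the {\em root}, has in-degree $0$ and all others have in-degree $1$. Its {\em leaves} are the vertices of out-degree $0$. In a network with one-way links, the leaves are the nodes that need not relay a broadcast from the root. The problem is the following.\\

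\noindent
\DML:\\
{\sc instance}: A digraph $D$ that has an out-branching.\\
{\sc goal}: Find an out-branching of $D$ with the maximum number $\ell(D)$ of leaves.\\

The parameterized side of this problem is well understood. After Alon et al.~\cite{AFGKS} had treated strongly connected and acyclic digraphs, Bonsma and Dorn~\cite{BD} showed that deciding $\ell(D)\ge k$ is fixed parameter tractable for all digraphs. Single-exponential algorithms~\cite{KLR,DGKY} followed, as did polynomial kernels for the rooted version~\cite{FFLRSV,DT}.

Much less is known about approximation. Drescher and Vetta~\cite{DV} obtained ratio $O(\sqrt{\ell(D)})$, and Daligault and Thomass\'e~\cite{DT} obtained ratio $92$. Acyclic digraphs were studied in~\cite{SSW,FL,Neu}, with ratios going from $2$ to $4/3$. For undirected graphs, the ratio $2$ of Solis-Oba~\cite{SO} was recently improved to slightly below $3/2$ by Zhang and Zhang~\cite{ZZ}. On the negative side, the undirected problem is APX-hard~\cite{GMM}, even on cubic graphs~\cite{Bon}, and so is the acyclic problem~\cite{SSW}. The largest explicit lower bound that we know is $245/244$, proved by Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC08} for undirected graphs.

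The reason for such small constants is the following. If a literal is represented by one vertex, a tree can make both literals of a variable true by giving up a single leaf. So a reduction has to keep the number of occurrences small, and the gadgets that make different occurrences agree contribute leaves of their own. These leaves dilute the gap.

\textbf{Our contribution.}
We show that in digraphs this cost can be avoided, and we obtain the lower bound $(1+\sqrt2)/2$ (Theorem~\ref{thm:main}). A variable is represented by two long parallel dipaths, called {\em lanes}, and the variables are placed in series. All other arcs point backward. The path from the root to the last vertex must then run through one complete lane of each variable. The vertices of the other lane can become leaves if their successors are reached by backward arcs. Each of these vertices tests one clause and also supplies a literal to two other clauses, so almost no vertex is spent on consistency.

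The remaining difficulty is that giving up one leaf may repair several violated clauses. We limit this in Section~\ref{sect:supporters}, and determine its effect in Section~\ref{sect:key}. The effect is governed by the equation $\sigma=(1-\sigma)^2/4$, which is the source of the constant.

Dipaths with backward arcs are central in~\cite{BD}, which includes an example of Gutin where such a path has many leaves only when it is entered from its far end. They also appear as the willows of~\cite{DV}. Our starting point is H{\aa}stad's theorem on linear equations~\cite{Has}, and the replacement of an equation by four clauses is his. The upper bound for acyclic digraphs is a direct application of an algorithm of Duh and F\"urer~\cite{DF}.

We do not determine the approximation threshold of \DML, and we give no new algorithm for general digraphs. The separation from acyclic digraphs (Corollary~\ref{cor:sep}) is proved for out-degree at most $3$ only.

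\section{Preliminaries}
\label{sect:prelim}

\paragraph{General definitions}
Digraphs have no loops or parallel arcs. An {\em oriented graph} is a digraph without directed cycles of length $2$. A {\em dipath} is a directed path. We write $\avg$ for the arithmetic mean over a finite set or multiset. An algorithm has {\em ratio} $\rho$ if it runs in polynomial time and always returns an out-branching with at least $\ell(D)/\rho$ leaves.

\paragraph{Definitions for out-branchings}
The in-neighbor of a non-root vertex in an out-branching is its {\em parent}. A vertex is a {\em non-leaf} if it is the parent of some vertex. In an acyclic digraph with a unique source $r$, every choice of an in-neighbor for each vertex other than $r$ gives an out-branching. This turns the problem into a covering problem.

\begin{proposition}
\label{propo:acyclic}
\DML\ has an algorithm with ratio $6/5$ on acyclic digraphs of maximum out-degree at most $3$.
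\end{proposition}
\proof
We use the following result of Duh and F\"urer~\cite{DF}. Let a finite set $U$ be covered by a family of sets of size at most $3$ that is closed under taking subsets. In polynomial time one can partition $U$ into members of the family, with $a_i$ parts of size $i$, such that
\[
a_1\le b_1\qquad\mbox{and}\qquad a_1+a_2\le b_1+b_2+b_3 .
\]
Here $b_i$ counts the parts of size $i$ in some partition with the fewest parts. Put $a=a_1+a_2+a_3$ and $b=b_1+b_2+b_3$. Then $3a=|U|+2a_1+a_2\le |U|+2b_1+b_2+b_3$, and so
\[
|U|-a\ \ge\ \tfrac13(3b_2+5b_3)\ \ge\ \tfrac56(b_2+2b_3)\ =\ \tfrac56(|U|-b).
\]
Apply this to $U=V(D)\setminus\{r\}$, where $r$ is the source, and to the subsets of out-neighborhoods. The sets of children in an optimal out-branching show that $|U|-b\ge \ell(D)-1$. The computed partition gives an out-branching with at most $a$ non-leaves, and thus with at least $1+|U|-a\ge\frac56\ell(D)$ leaves.
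\QED

\paragraph{Definitions for systems of equations}
A {\em system} on a set $X$ of variables is a multiset of equations $xyz=b$, where $x,y,z\in X$ are distinct and $b\in\{\pm1\}$. An {\em assignment} is a map $X\to\{\pm1\}$. The {\em value} of the system is the largest fraction of its equations that one assignment satisfies. The system is {\em $k$-regular} if every variable occurs in exactly $k$ equations. We use H{\aa}stad's theorem in its regular form.

\begin{thm}[\cite{Has}, see \cite{CC06}]
\label{thm:hastad}
For every $\delta\in(0,\frac14)$ there is a $k$ such that it is $NP$-hard to distinguish $k$-regular systems of value at least $1-\delta$ from those of value at most $\frac12+\delta$.
\end{thm}

Each equation gives six {\em ordered equations} $(x,y,z,b)$. Let $E(x)$ be the multiset of ordered equations with first entry $x$. In a $k$-regular system, every variable occurs $d=2k$ times in each of the three positions. For an assignment $g$, let
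\[
\bias_g(x)=\avg_{(x,y,z,b)\in E(x)} b\,g(y)g(z).
\]
Our reduction cannot force different copies of a variable to agree. The next proposition, a standard use of polarization, shows that it does not need to.

\begin{proposition}
\label{propo:bias}
If a regular system has value at most $\frac12+\delta$, then every assignment $g$ satisfies $\avg_{x\in X}|\bias_g(x)|\le 6\delta$.
\end{proposition}
\proof
For real functions $f,g,g'$ on $X$, let $B(f,g,g')$ be the average of $b\,f(x)g(y)g'(z)$ over all ordered equations. This form is symmetric and trilinear. Put $Q(f)=B(f,f,f)$. For an assignment $f$ we have $Q(f)\le2\delta$. Since $Q(-f)=-Q(f)$, in fact $|Q(f)|\le2\delta$. As $Q$ is multilinear in the values $f(x)$, this bound holds for all $f:X\to[-1,1]$. So for assignments $f$ and $g$ we have $|Q(g\pm f)|\le 8\cdot2\delta$, and
\[
6B(f,g,g)=Q(g+f)-Q(g-f)-2Q(f)\le36\delta .
\]
Choose $f(x)$ so that $f(x)\bias_g(x)=|\bias_g(x)|$. By regularity, $B(f,g,g)$ is then the average in the statement.
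\QED

\section{A Gap Reduction for Directed Max-Leaf}

\subsection{Overview of the Reduction}
\label{sect:overview}

Fix an integer $L\ge3$, put $\delta=1/L^2$, and let $k$ be given by Theorem~\ref{thm:hastad}. The input is a $k$-regular system on a set $X$ of $q$ variables. We use $L+1$ copies of every variable, one for each {\em level} $h\in\{0,\ldots,L\}$, and put $m=q(L+1)$.

For every level $h$, variable $x$ and sign $\alpha\in\{\pm1\}$ there is a {\em lane} $\Lambda(h,x,\alpha)$. It is a set of $M$ vertices, called {\em slots}, where $M\ge L$ is a constant. Every slot of level $h\ge1$ has two {\em supporters}, which are slots of level $h-1$. Algorithm~\ref{alg:reduction} builds a digraph $D$ from these data.

\begin{algorithm}[h]
\Input{A $k$-regular system on $X$.}
Create the lanes and assign the supporters (Section~\ref{sect:supporters})\;
List the pairs $(h,x)$ as $(h_1,x_1),\ldots,(h_m,x_m)$, with $h_1\ge\cdots\ge h_m$\;
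Create vertices $c_0,\ldots,c_m$\;
\For{$i=1,\ldots,m$ and $\alpha\in\{\pm1\}$}{
Add a dipath that starts at $c_{i-1}$, visits the slots of $\Lambda(h_i,x_i,\alpha)$ in any order, then visits one new {\em end vertex}, and stops at $c_i$\;}
\For{every slot $v$ of level at least $1$ and each supporter $s$ of $v$}{
Add the {\em backward arc} $(s,v^+)$, where $v^+$ is the successor of $v$ on its dipath\;}
\Output{The resulting digraph $D$.}
\caption{The reduction to \DML.}
\label{alg:reduction}
\end{algorithm}

Note that $v^+$ is a slot or an end vertex, and that its in-neighbors are exactly $v$ and the supporters of $v$. The digraph has $2mM$ slots and $3m+1$ other vertices. So its order $n$ satisfies
\begin{equation}
\label{eq:size}
2mM\le n\le 2mM(1+2/L).
\end{equation}

A {\em profile} is a sequence $(f_0,\ldots,f_L)$ of assignments. Given a profile, the lanes $\Lambda(h,x,f_h(x))$ and their slots are called {\em idle}. The other lanes are meant to carry the path from $c_0$ to $c_m$. A slot of level at least $1$ is {\em exposed} if it and both of its supporters are idle.

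In Section~\ref{sect:many} we show that for a system of large value, almost all idle slots can be made leaves. In Section~\ref{sect:profile} we read a profile from an arbitrary out-branching. In Section~\ref{sect:key} we show that for a system of small value, the exposed slots force a fraction of about $3-2\sqrt2$ of the idle slots to be non-leaves.

\subsection{Assigning the Supporters}
\label{sect:supporters}

We want two properties. First, no slot should support two slots that can be exposed at the same time. Second, the two supporters of a slot should behave independently. For the second property we give every slot a {\em type}, which describes the structure below it, and we use all combinations of types equally often.

Put $t_0=1$, $t_h=2d\,t_{h-1}^4$ and $M=t_L$. Then $M\ge L$, and every $t_h$ divides $M$. We construct the lanes level by level, such that each lane of level $h$ has $t_h$ types, with $M/t_h$ slots of each type. A lane of level $0$ consists of $M$ slots of one type.

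Let $h\ge1$. A {\em pattern} is a pair $(e,\tau)$, where $e=(x,y,z,b)$ is an ordered equation, and $\tau$ chooses a type $\tau(u,\beta)$ of the lane $\Lambda(h-1,u,\beta)$ for each of the four pairs $(u,\beta)\in\{y,z\}\times\{\pm1\}$. For every pattern we create $M/t_h$ {\em cells}. A cell $C$ with this pattern consists of four slots $v(C,\alpha,\beta)$, where $\alpha,\beta\in\{\pm1\}$. The slot $v(C,\alpha,\beta)$ belongs to $\Lambda(h,x,\alpha)$ and has type $(e,\tau,\beta)$. Each lane of level $h$ thus has $d\cdot t_{h-1}^4\cdot2=t_h$ types, with $M/t_h$ slots of each.

The cell $C$ makes four {\em requests}. For each $(u,\beta)\in\{y,z\}\times\{\pm1\}$, it asks for a slot of type $\tau(u,\beta)$ in $\Lambda(h-1,u,\beta)$.

\begin{lemma}
\label{lem:requests}
The requests of the cells of level $h$ can be granted such that every slot of level $h-1$ is used exactly once.
\end{lemma}
\proof
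Fix a lane $\Lambda(h-1,u,\beta)$ and one of its types. There are $2d$ ordered equations with $u$ in the second or third position. For each of them there are $t_{h-1}^3$ choices of $\tau$ in which $\tau(u,\beta)$ is the fixed type. So this type is requested $2d\,t_{h-1}^3\cdot M/t_h=M/t_{h-1}$ times, which is the number of its slots.
\QED

Let $s(C,u,\beta)$ be the slot granted to $C$ for the pair $(u,\beta)$. The supporters of $v(C,\alpha,\beta)$ are
\[
s(C,y,\beta)\qquad\mbox{and}\qquad s(C,z,\gamma),\qquad\mbox{where }\gamma=-b\alpha\beta .
\]
The four slots of $C$ correspond in this way to the four triples $(\alpha,\beta,\gamma)$ that violate $e$.

\begin{lemma}
\label{lem:structure}
The digraph $D$ is an oriented graph with in- and out-degrees at most $3$. For every profile, each slot supports at most one exposed slot.
\end{lemma}
\proof
By Lemma~\ref{lem:requests}, a slot of level below $L$ is granted to exactly one cell, and it supports two slots of that cell. So it is the tail of two backward arcs. Every vertex is the head of at most two backward arcs. This gives the degree bounds. A backward arc goes from level $h-1$ to a slot or end vertex of level $h$, and no arc joins such vertices in the other direction.

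If $v(C,\alpha,\beta)$ is exposed, then $\alpha=f_h(x)$ and $\beta=f_{h-1}(y)$. So a cell contains at most one exposed slot, and the second claim follows.
\QED

Given a profile, a level $h\ge1$ and an ordered equation $e=(x,y,z,b)$, let $\chi_h(e)=1$ if $f_h(x)f_{h-1}(y)f_{h-1}(z)=-b$, and $\chi_h(e)=0$ otherwise.

\begin{lemma}
\label{lem:random}
Fix a profile, a level $h\ge1$ and a variable $x$. Let $v$ be a uniformly random slot of $\Lambda(h,x,f_h(x))$, and let $e=(x,y,z,b)$ be the ordered equation in its type. Then
\begin{enumerate}
\item $e$ is uniformly distributed in $E(x)$;
\item given $e$, the slot $v$ is exposed with probability $\chi_h(e)/2$;
\item given $e$ and that $v$ is exposed, the types of its two supporters are independent, and uniformly distributed over the types of the idle lanes of $y$ and $z$ at level $h-1$, respectively.
\end{enumerate}
\end{lemma}
\proof
The type $(e,\tau,\beta)$ of $v$ is uniformly distributed. So $e$ is uniform, and given $e$, the sign $\beta$ and the four values of $\tau$ are independent and uniform. The slot is exposed if and only if $\beta=f_{h-1}(y)$ and $-bf_h(x)\beta=f_{h-1}(z)$. Equivalently, $\beta=f_{h-1}(y)$ and $\chi_h(e)=1$. This event does not depend on $\tau$. If it occurs, the supporters have types $\tau(y,f_{h-1}(y))$ and $\tau(z,f_{h-1}(z))$.
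\QED

\subsection{From an Assignment to a Leafy Out-branching}
\label{sect:many}

\begin{lemma}
\label{lem:complete}
If the system has value at least $1-\delta$, then $D$ has an out-branching with root $c_0$ in which at least $(\frac12-\frac2L)n$ slots are leaves.
\end{lemma}
\proof
Let $f$ be an optimal assignment, and take the profile $(f,\ldots,f)$. Start with the dipath $P$ from $c_0$ to $c_m$ through all lanes that are not idle. The first slot of an idle lane gets its only in-neighbor as parent; this is a vertex $c_i$, which lies on $P$. Now let $v$ be any idle slot. If $v$ has level at least $1$ and is not exposed, then one of its supporters lies on $P$, and we make it the parent of $v^+$. Otherwise we make $v$ the parent of $v^+$.

Every vertex outside $P$ has received a parent that lies on $P$ or precedes it on its own dipath. So we have an out-branching. Only backward arcs with their tail on $P$ are used. Therefore every idle slot of level at least $1$ that is not exposed is a leaf.

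By Lemma~\ref{lem:random} and regularity, a fraction of at most $\delta/2$ of the $qM$ idle slots of each level $h\ge1$ is exposed. So at least $qML(1-\delta/2)\ge mM(1-2/L)$ slots are leaves. By~(\ref{eq:size}), this is at least $(\frac12-\frac2L)n$.
\QED

\subsection{From an Out-branching to a Profile}
\label{sect:profile}

The next lemma is the reason why no consistency gadgets are needed.

\begin{lemma}
\label{lem:profile}
For every out-branching $T$ of $D$ there is a profile such that all slots that are leaves of $T$ are idle.
\end{lemma}
\proof
Since $c_0$ has in-degree $0$, it is the root of $T$. Let $P$ be the dipath in $T$ from $c_0$ to $c_m$, and fix $i\in\{1,\ldots,m\}$. Let $U_i$ consist of $c_i$ and the vertices of the dipaths created for all indices larger than $i$. The head of a backward arc belongs to a smaller index than its tail, so no backward arc enters $U_i$. Hence every arc entering $U_i$ has head $c_i$. It follows that $P$ contains $c_i$, and that the part of $P$ before $c_i$ avoids $U_i$.

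All supporters of slots in the two lanes of $(h_i,x_i)$ lie in $U_i$. So when we follow $P$ backward from $c_i$, we meet an end vertex and then all slots of one of these lanes, say $\Lambda(h_i,x_i,\alpha)$. None of these slots is a leaf. Put $f_{h_i}(x_i)=-\alpha$.
\QED

\subsection{Finding Many Non-leaves among the Idle Slots}
\label{sect:key}

Fix an out-branching $T$, and a profile as in Lemma~\ref{lem:profile}. For an exposed slot $v$, the parent of $v^+$ is an idle non-leaf. Different exposed slots may lead to the same non-leaf, so we choose a subset for which this does not happen. We proceed by increasing level. No slot of level $0$ is {\em selected}. A slot of level $h\ge1$ is {\em selected} if it is exposed and neither of its supporters is selected.

\begin{lemma}
\label{lem:disjoint}
The number of idle non-leaves of $T$ is at least the number of selected slots.
\end{lemma}
\proof
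For a selected slot $v$, consider the triple formed by $v$ and its two supporters. It consists of idle slots, and it contains the parent of $v^+$. We claim that these triples are pairwise disjoint. Two selected slots have no common supporter, by Lemma~\ref{lem:structure}. By definition, no selected slot supports another selected slot. So each triple contributes a different non-leaf.
\QED

We now count the selected slots. Let $\sigma=3-2\sqrt2$, the solution of $\sigma=(1-\sigma)^2/4$ in $[0,1]$.

\begin{lemma}
\label{lem:key}
If the system has value at most $\frac12+\delta$, then for every profile at least $mM(\sigma-2/L)$ slots are selected.
\end{lemma}
\proof
Let $p_h(x)$ be the fraction of selected slots in $\Lambda(h,x,f_h(x))$. By induction on the level, whether a slot is selected depends only on its lane and its type. All types of a lane have equally many slots, so $p_h(x)$ is also the probability that a random type of this lane is selected. Hence $p_0(x)=0$, and for $h\ge1$ Lemma~\ref{lem:random} gives
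\begin{equation}
\label{eq:rec}
p_h(x)=\tfrac12\avg_{e=(x,y,z,b)\in E(x)}\chi_h(e)\,\bigl(1-p_{h-1}(y)\bigr)\bigl(1-p_{h-1}(z)\bigr).
\end{equation}
Moreover, by the definition of $\chi_h$,
\begin{equation}
\label{eq:chi}
\avg_{e\in E(x)}\chi_h(e)=\tfrac12-\tfrac12 f_h(x)\,\bias_{f_{h-1}}(x).
\end{equation}

We compare $p_h(x)$ with the sequence given by $\sigma_0=0$ and $\sigma_h=(1-\sigma_{h-1})^2/4$. Put $r_h(x)=|p_h(x)-\sigma_h|$. All numbers involved lie in $[0,1]$. So replacing $p_{h-1}(y)$ and $p_{h-1}(z)$ by $\sigma_{h-1}$ changes the term for $e$ in~(\ref{eq:rec}) by at most $r_{h-1}(y)+r_{h-1}(z)$. After this replacement, (\ref{eq:chi}) shows that the right-hand side of~(\ref{eq:rec}) differs from $\sigma_h$ by at most $\frac14|\bias_{f_{h-1}}(x)|$. Therefore
\[
r_h(x)\ \le\ \tfrac12\avg_{(x,y,z,b)\in E(x)}\bigl(r_{h-1}(y)+r_{h-1}(z)\bigr)+\tfrac14|\bias_{f_{h-1}}(x)| .
\]
Now average over $x$. By regularity, each of $y$ and $z$ is then uniformly distributed in $X$. With Proposition~\ref{propo:bias} we obtain
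\[
\avg_x r_h(x)\ \le\ \avg_x r_{h-1}(x)+\tfrac32\delta .
\]
Since $r_0=0$, it follows that $\avg_x r_h(x)\le\frac32\delta h$.

The map $t\mapsto(1-t)^2/4$ has derivative at most $\frac12$ in absolute value on $[0,1]$, so $|\sigma_h-\sigma|\le2^{-h}\sigma$. The number of selected slots is thus at least
\[
qM\sum_{h=0}^{L}\bigl(\sigma-2^{-h}\sigma-\tfrac32\delta h\bigr)\ \ge\ mM\Bigl(\sigma-\frac1{L+1}-\delta L\Bigr)\ \ge\ mM\Bigl(\sigma-\frac2L\Bigr).
\]
\QED

\begin{lemma}
\label{lem:sound}
If the system has value at most $\frac12+\delta$, then $\ell(D)\le(\sqrt2-1+\frac3L)n$.
\end{lemma}
\proof
Let $T$ be any out-branching. There are $mM$ idle slots. By Lemmas~\ref{lem:profile}, \ref{lem:disjoint} and~\ref{lem:key}, at most $mM(1-\sigma+2/L)$ slots are leaves of $T$. There are $3m+1\le4mM/L$ other vertices. Since $1-\sigma=2(\sqrt2-1)$ and $n\ge2mM$, the bound follows.
\QED

\subsection{Summary of the Reduction}
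\label{sect:summary}

It remains to make the digraph strongly connected and to choose $L$.

\begin{thm}
\label{thm:main}
For every $\varepsilon>0$, it is $NP$-hard to distinguish between
\[
\ell(D^*)\ge(\tfrac12-\varepsilon)|V(D^*)|\qquad\mbox{and}\qquad \ell(D^*)\le(\sqrt2-1+\varepsilon)|V(D^*)|,
\]
where $D^*$ is a strongly connected oriented graph with in- and out-degrees at most $3$. In particular, unless $P=NP$, \DML\ has no algorithm with a constant ratio below $(1+\sqrt2)/2$.
\end{thm}
\proof
Choose $L\ge\max\{3,4/\varepsilon\}$, and apply Algorithm~\ref{alg:reduction} to an instance from Theorem~\ref{thm:hastad} with $\delta=1/L^2$. Since $L$, $k$ and $M$ are constants, this takes polynomial time. Let $D^*$ consist of $L$ copies of $D$ in cyclic order, with an arc from the vertex $c_m$ of each copy to the vertex $c_0$ of the next. Every vertex of $D$ lies on a dipath from $c_0$ to $c_m$, so $D^*$ is strongly connected. By Lemma~\ref{lem:structure} it is oriented and satisfies the degree bounds.

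Suppose the system has value at least $1-\delta$. Take the out-branching of Lemma~\ref{lem:complete} in every copy, and add $L-1$ of the connecting arcs. Slots that were leaves remain leaves, so $\ell(D^*)\ge(\frac12-\frac2L)Ln$.

Suppose the system has value at most $\frac12+\delta$, and let $T$ be an out-branching of $D^*$. A copy that does not contain the root of $T$ can be entered only at its vertex $c_0$. So $T$ induces an out-branching of this copy, and the leaves of $T$ in the copy are leaves of that out-branching. By Lemma~\ref{lem:sound},
\[
\ell(D^*)\ \le\ (L-1)\ell(D)+n\ \le\ \bigl(\sqrt2-1+\tfrac4L\bigr)Ln .
\]
This proves the first claim. The second follows because $\frac12/(\sqrt2-1)=(1+\sqrt2)/2$.
\QED

Since $6/5<(1+\sqrt2)/2$, Proposition~\ref{propo:acyclic} and Theorem~\ref{thm:main} give the separation announced in the introduction.

\begin{corollary}
\label{cor:sep}
Among digraphs of maximum out-degree at most $3$, \DML\ has an algorithm with ratio $6/5$ on acyclic digraphs. Unless $P=NP$, it has no such algorithm on strongly connected digraphs.
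\end{corollary}

The translation in Proposition~\ref{propo:acyclic} works for all out-degrees, and turns the acyclic problem into complementary set cover. The best ratio that we know for that problem is $240/193\approx1.244$~\cite{ACKK}. Any improvement of it to a ratio below $(1+\sqrt2)/2$ would remove the degree restriction from Corollary~\ref{cor:sep}.

\end{document}
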